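\documentclass[12pt,twoside]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{{\mathbb S^2}}
\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\weakto}{\rightharpoonup}
\newcommand{\spec}{\operatorname{spec}}
\newcommand{\srad}{\sigma^{\rm rad}}
\newcommand{\stan}{\sigma^{\rm tan}}

\title[A direct proof of approximate cloaking]
{A direct proof of approximate quantum and acoustic cloaking}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Greenleaf, Kurylev, Lassas and Uhlmann proved that, at any fixed energy $E$,
a sequence of bounded potentials supported in an annulus of $\R^3$ can
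asymptotically hide an arbitrary potential placed in the inner ball. We give a
short, self-contained proof of their theorem, including the magnetic case. It
takes a single limit and rests on one function, the radial Green's function of
an isotropic layered medium. The proof applies to the original potentials as
well as to a family given in closed form. It yields convergence of the
Dirichlet-to-Neumann maps in operator norm, and it does not require $E$ to avoid
the Neumann spectrum of the cloaked region.
\end{abstract}

\maketitle

\section{Introduction}\label{sec-intro}

Let $V$ be a bounded, real, compactly supported potential in $\R^3$. A wave of
energy $E=k^2$ and incident direction $\theta\in\Sp$ satisfies
\[
(-\Delta+V)\psi=E\psi,\qquad
\psi(r\omega)=e^{ikr\theta\cdot\omega}
+a_V(E,\omega,\theta)\frac{e^{ikr}}{r}+o(r^{-1}).
\]
An observer can measure the scattering amplitude $a_V$, or the
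Dirichlet-to-Neumann (DN) map on a sphere enclosing the support of $V$. The DN
map determines $V$ \cite{SyU,NSU}, so one bounded potential cannot hide another
exactly. The exact cloaks of \cite{GLU,PSS,GKLU1,Zhang}, obtained by blowing up
a point to a ball, have coefficients that are singular and anisotropic.

Greenleaf, Kurylev, Lassas and Uhlmann showed that bounded potentials can
nevertheless cloak to any accuracy. For each $E$ they constructed potentials
$V_n^E$, supported in an annulus around the unit ball, with the following
property \cite[Thm.~5.1]{GKLU}. Let $Q$ be a bounded potential in the unit ball
and $b$ a $C^1$ magnetic potential. Then the DN maps for $V_n^E+Q$ converge
strongly to the DN map of an operator $A_{out}$, which does not involve $Q$ and
equals $-\Delta$ when $b=0$. The energy is assumed to be neither a Dirichlet
eigenvalue of $A_{out}$ nor a Neumann eigenvalue of the cloaked region. Their
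proof makes three successive approximations of the exact cloak. It uses
$\Gamma$-convergence for the first and two-scale convergence for the last,
follows resolvents and spectral projectors through all three, and then extracts
a diagonal sequence.

Here we prove this theorem by estimating the solutions for the final, isotropic
media directly. If $\sigma_n(r)$ is a scalar radial coefficient, then
\begin{equation}\label{green}
G_n(r)=\int_r^\infty\frac{ds}{s^2\sigma_n(s)}
\end{equation}
solves $\nabla\cdot\sigma_n\nabla G_n=0$ away from the origin. We use $G_n$
three times. As a weight, it shows that waves cannot concentrate just outside
the cloaking surface. As a cutoff, it shows that the cloaked region contributes
almost no negative energy. As a test function, it identifies the limiting
equation. No intermediate media appear, and we never need the limit of the
waves inside the cloaked region. For this reason the hypothesis on the Neumann
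spectrum can be dropped. We also obtain convergence in operator norm, and
potentials given by explicit formulae, \eqref{explicit} and \eqref{potential}.

Much of the setting is due to others. Replacing the cloak by radial layers, and
converting the layers to a potential by a gauge transformation, are ideas of
\cite{GKLU,GKLU2}. Our computation of the limiting flux is the classical
argument of Murat and Tartar for laminates \cite{MT}, written out for spheres.
Removal of a point singularity in the virtual space goes back to
\cite{GLU,GKLU1}.

The closest later work is that of Nguyen \cite{Ng1}, on the anisotropic
regularized cloaks of Kohn, Shen, Vogelius and Weinstein \cite{KSVW}. For the
Helmholtz equation in $\R^3$ he proved, with a rate, that a passive object is
cloaked even at an interior Neumann eigenvalue. His proof rescales a small
inclusion, analyzes a limiting transmission system, and obtains stability by
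contradiction and compactness, a standard scheme that we also follow. He
pointed out in \cite{Ng2} that such results carry over to quantum cloaking. That
route does not cover magnetic potentials and, the media being anisotropic, it
still needs a homogenization step before it produces a potential. Faraco,
Kurylev and Ruiz \cite{FKR} improved the strong convergence of the acoustic DN
maps in \cite{GKLU} to norm convergence, taking the results of \cite{GKLU} as
input. Regularization followed by homogenization is also the method of
\cite{GhTa} for Maxwell's equations, and of \cite{GeLi} and the work cited
there for the conductivity equation, where error estimates are obtained. Our
contribution is the one-step argument, in particular the estimates of
Sec.~\ref{sec-estimates}. It gives no rate of convergence.

We describe the material parameters in Sec.~\ref{sec-parameters} and prove the
estimates in Sec.~\ref{sec-estimates}. The limit is taken in
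Sec.~\ref{sec-acoustic}. The main result, Thm.~\ref{quantum}, and its
consequence for scattering amplitudes follow in Sec.~\ref{sec-quantum}. The
proofs use only textbook facts about Sobolev spaces and elliptic equations, and
no result from the theory of cloaking or of homogenization.

\section{Approximating the ideal cloak by isotropic parameters}
\label{sec-parameters}

Let $B(R)$ be the open ball of radius $R$ about the origin. We write
$x=r\omega$, with $r=|x|$, and set
\[
\Omega=B(L),\qquad D_\delta=\{1+\delta<r<L\},\qquad D=D_0 .
\]
Here $L\ge3$ is fixed. In \cite{GKLU}, $L=3$; other values are needed only in
Cor.~\ref{scattering}. We fix
\[
E\in\R,\qquad b\in C^1(\overline\Omega;\R^3),\qquad q\in L^\infty(\Omega;\R),
\]
and write $\nabla^b=\nabla+ib$. As in \cite{GKLU}, all potentials are real.
Equations are understood in the weak sense, $\|\cdot\|_{1/2}$ is the norm of
$H^{1/2}(\p\Omega)$, and constants $C$ do not depend on $n$.

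\subsection{The ideal cloak and the limiting equation}

Let $\rho(r)=\min(2r-2,r)$. The map that blows up the origin is
\[
F:\Omega\setminus\{0\}\to D,\qquad F(\rho(r)\omega)=r\omega .
\]
The ideal cloak consists of the matrix $\sigma=DF\,DF^t/\det DF$ and the scalar
$\kappa=1/\det DF$, regarded as functions on $D$. The radial and tangential
eigenvalues of $\sigma$, and the function $\kappa$, are
\begin{equation}\label{ideal}
\srad=\frac{\rho^2}{r^2\rho'},\qquad \stan=\rho',\qquad
\kappa=\frac{\rho^2\rho'}{r^2}.
\end{equation}
All three equal $1$ for $r>2$. Let $\beta=DF^t\,(b\circ F)$ be the pull-back of
$b$. For $v=u\circ F$ we have $\nabla^\beta v=DF^t\,(\nabla^bu)\circ F$. Since
$F$ is locally bi-Lipschitz, a change of variables shows that
$u\in H^1_{loc}(D)$ solves
\begin{equation}\label{ideal-eq}
-\nabla^b\cdot\sigma\nabla^bu+\kappa(q-E)u=0
\end{equation}
in $D$ if and only if $v$ solves, in $\Omega\setminus\{0\}$,
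\begin{equation}\label{virtual}
-\nabla^\beta\cdot\nabla^\beta v+(q\circ F-E)v=0 .
\end{equation}

The field $\beta$ may be unbounded, but $|\beta(y)|\le C/|y|$. We handle it as
in \cite{GKLU}. Hardy's inequality and the pointwise diamagnetic inequality
$|\nabla|v||\le|\nabla^\beta v|$ give, for $v\in H^1_0(\Omega)$,
\[
\|\beta v\|_{L^2}\le C\|\nabla|v|\|_{L^2}
\le C\min\big(\|\nabla v\|_{L^2},\|\nabla^\beta v\|_{L^2}\big),
\]
and hence
\begin{equation}\label{hardy}
C^{-1}\|\nabla v\|_{L^2}\le\|\nabla^\beta v\|_{L^2}\le C\|\nabla v\|_{L^2},
\qquad v\in H^1_0(\Omega).
\end{equation}
Thus the sesquilinear form of \eqref{virtual} is continuous on $H^1(\Omega)$,
and
\[
A_{out}=-\nabla^\beta\cdot\nabla^\beta+q\circ F,
\]
with form domain $H^1_0(\Omega)$, is self-adjoint and has compact resolvent. If
$E\notin\spec(A_{out})$, then each $h\in H^{1/2}(\p\Omega)$ is the trace of a
unique solution $v^h\in H^1(\Omega)$ of \eqref{virtual} in $\Omega$, and the map
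$h\mapsto v^h$ is bounded. We then define
\[
\Lambda^E_{out}h=(\p_\nu+i\nu\cdot b)v^h|_{\p\Omega}.
\]
This map does not depend on the values of $q$ or $b$ in $B(1)$.

\subsection{Admissible isotropic parameters}

\begin{definition}\label{admissible}
A sequence of pairs $(\sigma_n,\kappa_n)$ of positive, radial, measurable
functions on $\R^3$ is \emph{admissible} if the following hold.
\begin{itemize}
\item[(i)] $\sigma_n,\kappa_n\le C$, and each $1/\sigma_n$ is bounded. For
$r\ge5/2$, $\sigma_n=\kappa_n=1$. In $B(1)$, $\sigma_n=\sigma_{in}$ and
$\kappa_n=\kappa_{in}$ are constants independent of $n$.
\item[(ii)] For every $\delta>0$, in the weak-$*$ topology of
$L^\infty(D_\delta)$,
\[
\sigma_n\weakto\stan,\qquad 1/\sigma_n\weakto1/\srad,\qquad
\kappa_n\weakto\kappa .
\]
\item[(iii)] $\kappa_nG_n\le C$ in $D$, where $G_n$ is given by \eqref{green}.
\end{itemize}
\end{definition}

By (ii), the $1/\sigma_n$ are uniformly bounded on each $D_\delta$, so the $G_n$
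are uniformly Lipschitz there. Therefore (ii) and \eqref{ideal} give
\begin{equation}\label{green-limit}
G_n(r)\to G(r):=\int_r^\infty\frac{ds}{s^2\srad(s)}=\frac1{\rho(r)}
\quad\hbox{uniformly on each }D_\delta .
\end{equation}
As $G_n$ is decreasing in $r$ and $\rho(1)=0$, it follows that
\begin{equation}\label{capacity}
G_n(1)\to\infty .
\end{equation}

To construct an example, put $\tau=1-1/r$. For $1<r<2$ the functions
\eqref{ideal} are $\srad=2\tau^2$, $\stan=2$ and $\kappa=8\tau^2$. For $n\ge3$
choose $\chi_n\in C_0^\infty((1,2))$ with $0\le\chi_n\le1$ and $\chi_n=1$ on
$[1+1/n,2-1/n]$. Set
\begin{equation}\label{explicit}
\begin{gathered}
\sigma_n(r)=1-\chi_n(r)+\chi_n(r)\,P(r,nr),\\
P(r,t)=2+2\sqrt{1-\tau^4}\,\cos t ,
\end{gathered}
\end{equation}
and let $\kappa_n=\kappa$ for $r>1$ and $\kappa_n=1$ for $r\le 1$.

\begin{lemma}\label{example}
These parameters are admissible, and $\sigma_n\in C^\infty(\R^3)$.
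\end{lemma}

\begin{proof}
Smoothness and (i) are clear, since $\tau^4\le P\le4$. For $A>|B|$, the mean of
$(A+B\cos t)^{-1}$ over a period is $(A^2-B^2)^{-1/2}$. Hence the means of $P$
and $1/P$ in $t$ are $\stan$ and $1/\srad$. If $f(r,t)$ is continuous on
$[1+\delta,2]\times\R$ and $2\pi$-periodic in $t$, then $f(r,nr)$ tends weak-$*$
to the mean of $f$ in $t$. On $[1+\delta,2]$ the cutoff alters $P$ and $1/P$
only by a bounded amount, on a set of length at most $2/n$. This proves (ii).

If $1<r\le s<2$, then $P(s,t)$ lies between $2$ and $P(r,t)$, so that
$1/\sigma_n(s)\le1+1/P(r,ns)$. Consequently
\[
G_n(r)\le1+\int_0^{2\pi}\frac{ds}{P(r,ns)}=1+\frac{\pi}{\tau^2},
\qquad 1<r<2 .
\]
Since $\kappa_n=8\tau^2$ there, and $\kappa_nG_n=1/r$ for $r>2$, (iii) follows.
\end{proof}

\noindent{\bf Remark.} The parameters of \cite[Secs.~2--4]{GKLU} also fit
Def.~\ref{admissible}. They have $\sigma_{in}=2$, $\kappa_{in}=8$ and, in $D$,
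\[
\sigma_n(r)=P_R(r,r/\e),\qquad \kappa_n=\max(\kappa,m^{-1/2}),
\]
where $R,m,\e$ depend on $n$. The periodic profiles $P_R$ are uniformly bounded.
Their harmonic and arithmetic means are the radial and tangential eigenvalues of
nonsingular matrices $\sigma_R\ge\sigma$, which tend pointwise to $\sigma$ as
$R\searrow1$. Moreover $1/P_R=c_1(r)+c_2(r)p(t)$, with $c_1,c_2\ge0$ and a fixed
smooth periodic $p\ge0$, so $1/P_R$ is at most a fixed multiple of its mean.
Hence $1/\sigma_n\le C/\srad$ and $G_n\le\min(CG,C_R)$ in $D$, where $C_R$
depends only on $R$. Given $R(n)\searrow1$, condition (iii) therefore holds if
$m(n)\ge C_{R(n)}^2$, and (ii) holds if $\e(n)\to0$ fast enough. This is the
order in which the parameters are selected in \cite[Thm.~4.3]{GKLU}: first $R$,
then $m$ sufficiently large, then $\e$ sufficiently small. The proofs below do
not depend on this remark.

\section{Estimates near the cloaking surface}\label{sec-estimates}

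Fix an admissible sequence and consider, for $u\in H^1(\Omega)$, the acoustic
equation
\begin{equation}\label{acoustic}
-\nabla^b\cdot\sigma_n\nabla^bu+\kappa_n(q-E)u=0\quad\hbox{in }\Omega,
\qquad u|_{\p\Omega}=h .
\end{equation}
Let
\[
a_n[u,\phi]=\int_D\Big(\sigma_n\nabla^bu\cdot\overline{\nabla^b\phi}
+\kappa_n(q-E)u\overline\phi\Big)dx ,
\]
and let $a_{in}[u,\phi]$ be the same integral over $B(1)$, which does not depend
on $n$. The equation in \eqref{acoustic} means that
\begin{equation}\label{weak}
a_{in}[u,\phi]+a_n[u,\phi]=0\qquad\hbox{for all }\phi\in H^1_0(\Omega).
\end{equation}
We measure $u$ only outside the cloaked region, by
\[
\|u\|_n^2=\int_D\sigma_n|\nabla^bu|^2\,dx+\int_{\p\Omega}|u|^2\,dS .
\]

\begin{lemma}\label{spheres}
For $u\in H^1(\Omega)$, $1\le r\le L$ and $0<\delta\le L-1$,
\begin{align}
\int_\Sp|u(r\omega)|^2\,d\omega&\le G_n(r)\,\|u\|_n^2,\label{sphere}\\
\int_{D\setminus D_\delta}\kappa_n|u|^2\,dx&\le C\delta\,\|u\|_n^2,
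\label{layer}
\end{align}
with $C$ independent of $\delta$. In particular,
$|a_n[u,\phi]|\le C\|u\|_n\|\phi\|_n$.
\end{lemma}

\begin{proof}
On almost every ray, the diamagnetic inequality gives
\[
|u(r\omega)|\le|u(L\omega)|+\int_r^L|\nabla^bu(s\omega)|\,ds .
\]
Since $G_n(r)=L^{-1}+\int_r^L(s^2\sigma_n)^{-1}ds$, the Cauchy--Schwarz
inequality yields
\[
|u(r\omega)|^2\le G_n(r)\Big(L|u(L\omega)|^2
+\int_r^L\sigma_n|\nabla^bu(s\omega)|^2s^2\,ds\Big).
\]
Integrating in $\omega$ proves \eqref{sphere}. To get \eqref{layer}, multiply
\eqref{sphere} by $r^2\kappa_n$, integrate over $1<r<1+\delta$ and use (iii).
The last assertion follows from the case $\delta=L-1$.
\end{proof}

The next lemma is the only estimate we need for the cloaked region.

\begin{lemma}\label{interior}
There are numbers $\gamma_n\to0$ such that every solution of \eqref{acoustic}
satisfies
\[
a_{in}[u,u]\ge-\gamma_n\|u\|_n^2 .
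\]
\end{lemma}

\begin{proof}
The form $a_{in}$ on $H^1(B(1))$ defines a self-adjoint operator in $L^2(B(1))$
that is bounded below and has compact resolvent. Let
$\lambda_1,\dots,\lambda_N$ be its strictly negative eigenvalues, if any, with
orthonormal eigenfunctions $e_j$. As $a_{in}[u,e_j]=\lambda_j(u,e_j)_{L^2}$, the
eigenfunction expansion gives
\begin{equation}\label{negative}
a_{in}[u,u]\ge-\sum_{j=1}^N\frac{|a_{in}[u,e_j]|^2}{|\lambda_j|}.
\end{equation}
Extend each $e_j$ to a function in $H^1_0(\Omega)$. Let $\eta_n$ be the
Lipschitz function equal to $1$ in $B(1)$ and to $G_n/G_n(1)$ in $D$. Taking
$\phi=\eta_ne_j$ in \eqref{weak}, we find
\[
|a_{in}[u,e_j]|=|a_n[u,\eta_ne_j]|\le C\|u\|_n\|\eta_ne_j\|_n .
\]
It remains to show that $\|\eta_ne_j\|_n\to0$. By the trace theorem,
$\int_\Sp|e_j(r\omega)|^2d\omega$ is bounded for $1\le r\le L$. Also
$\int_1^L\sigma_n|\eta_n'|^2r^2dr\le1/G_n(1)$ by \eqref{green}. Hence
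\[
\|\eta_ne_j\|_n^2\le C\int_D\eta_n^2|\nabla^be_j|^2\,dx+\frac{C}{G_n(1)} .
\]
Now $0\le\eta_n\le1$, and $\eta_n\to0$ pointwise in $D$ by \eqref{green-limit}
and \eqref{capacity}. So both terms tend to zero.
\end{proof}

\begin{lemma}\label{garding}
There is a $\delta>0$ such that, for all large $n$, every solution of
\eqref{acoustic} satisfies
\[
\|u\|_n\le C\big(\|h\|_{1/2}+\|u\|_{L^2(D_\delta)}\big).
\]
\end{lemma}

\begin{proof}
Extend $h$ to $\tilde h\in H^1(\Omega)$, vanishing in $B(1)$, with
$\|\tilde h\|_{H^1}\le C\|h\|_{1/2}$. Taking $\phi=u-\tilde h$ in \eqref{weak}
gives $a_n[u,u]=a_n[u,\tilde h]-a_{in}[u,u]$. By the two preceding lemmas,
\begin{align*}
\|u\|_n^2&=a_n[u,u]+\int_D\kappa_n(E-q)|u|^2\,dx+\int_{\p\Omega}|h|^2\,dS\\
&\le C\|u\|_n\|h\|_{1/2}+(\gamma_n+C\delta)\|u\|_n^2
+C\|u\|_{L^2(D_\delta)}^2+C\|h\|_{1/2}^2 .
\end{align*}
Choose $\delta$ so that $\gamma_n+C\delta\le1/2$ for large $n$, and absorb the
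terms containing $\|u\|_n$ into the left side.
\end{proof}

\section{Approximate cloaking for the acoustic equation}\label{sec-acoustic}

We first identify the limits of bounded sequences of solutions.

\begin{proposition}\label{limit}
Let $u_n$ solve the equation in \eqref{acoustic}, with $\|u_n\|_n\le C$, for $n$
in an infinite set. Then there is a solution $v\in H^1(\Omega)$ of
\eqref{virtual} in $\Omega$ such that, along a subsequence,
$u_n\to v\circ F^{-1}$ weakly in $H^1(D_\delta)$ and strongly in
$L^2(D_\delta)$ for every $\delta>0$.
\end{proposition}

\begin{proof}
By \eqref{sphere} and the local bound on $1/\sigma_n$, the $u_n$ are bounded in
each $H^1(D_\delta)$. Put $J_n=\sigma_n\nabla^bu_n$. By Rellich's theorem we may
pass to a subsequence along which, on each $D_\delta$, $u_n\to u$ weakly in
$H^1$ and strongly in $L^2$, and $J_n\weakto J$ in $L^2$. By (ii),
$\sigma_nu_n\weakto\stan u$ and $\kappa_nu_n\weakto\kappa u$ in
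$L^2(D_\delta)$. The equation
$\nabla\cdot J_n=-ib\cdot J_n+\kappa_n(q-E)u_n$ then shows that
\begin{equation}\label{divergence}
\nabla\cdot J_n\weakto\nabla\cdot J=-ib\cdot J+\kappa(q-E)u
\quad\hbox{in }L^2(D_\delta).
\end{equation}

We compute $J$ by taking limits of distributions in $D$. Let $X=e\times x$, with
$e\in\R^3$, be a rotation field. Since $X\cdot\nabla$ commutes with
multiplication by radial functions,
\[
X\cdot J_n=X\cdot\nabla^b(\sigma_nu_n)\to X\cdot\nabla^b(\stan u)
=\stan X\cdot\nabla^bu .
\]
This determines the tangential part of $J$. For the radial part, note that
$\nabla G_n=-\omega/(r^2\sigma_n)$. By \eqref{green-limit} and
\eqref{divergence},
\begin{align*}
-\frac{\omega\cdot\nabla^bu_n}{r^2}=J_n\cdot\nabla G_n
&=\nabla\cdot(G_nJ_n)-G_n\nabla\cdot J_n\\
&\to\nabla\cdot(GJ)-G\,\nabla\cdot J=-\frac{\omega\cdot J}{r^2\srad}.
\end{align*}
Thus $\omega\cdot J=\srad\,\omega\cdot\nabla^bu$, and altogether
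$J=\sigma\nabla^bu$. By \eqref{divergence}, $u$ solves \eqref{ideal-eq}, so
$v=u\circ F$ solves \eqref{virtual} in $\Omega\setminus\{0\}$.

It remains to remove the singularity at the origin. Letting $n\to\infty$ in
\eqref{sphere}, and recalling that $G=1/\rho$, we obtain
$\int_\Sp|v(s\omega)|^2d\omega\le C/s$. Hence
\[
\int_{B(s)}|v|^2\,dy\le Cs^2,\qquad 0<s\le L .
\]
Take a real $\zeta\in C_0^\infty(\Omega)$ equal to $1$ in $B(1)$, and for
$0<\e<1$ let $\zeta_\e(y)=\zeta(y)-\zeta(y/\e)$. This function vanishes near the
origin. Testing \eqref{virtual} with $\zeta_\e^2v$ and taking real parts gives
\begin{align*}
\int_\Omega|\nabla^\beta(\zeta_\e v)|^2\,dy
&=\int_\Omega\big(|\nabla\zeta_\e|^2+(E-q\circ F)\zeta_\e^2\big)|v|^2\,dy\\
&\le C+C\e^{-2}\int_{B(L\e)}|v|^2\,dy\le C,
\end{align*}
uniformly in $\e$. By \eqref{hardy}, the functions $\zeta_\e v$ are bounded in
$H^1_0(\Omega)$. They tend to $\zeta v$ in $L^2$ as $\e\to0$, so
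$v\in H^1(\Omega)$. Since $C_0^\infty(\Omega\setminus\{0\})$ is dense in
$H^1_0(\Omega)$, equation \eqref{virtual} holds in all of $\Omega$.
\end{proof}

When \eqref{acoustic} is uniquely solvable, its DN map is
$\Lambda^E_nh=(\p_\nu+i\nu\cdot b)u|_{\p\Omega}$.

\begin{theorem}\label{acoustic-cloaking}
Let $(\sigma_n,\kappa_n)$ be admissible and $E\notin\spec(A_{out})$. Then, for
all large $n$, problem \eqref{acoustic} has a unique solution for every
$h\in H^{1/2}(\p\Omega)$, and
\[
\lim_{n\to\infty}
\|\Lambda^E_n-\Lambda^E_{out}\|_{H^{1/2}(\p\Omega)\to H^{1/2}(\p\Omega)}=0 .
\]
\end{theorem}

\begin{proof}
We claim that, for large $n$, all solutions of \eqref{acoustic} satisfy
\begin{equation}\label{stability}
\|u\|_n\le C\|h\|_{1/2}.
\end{equation}
Otherwise there are, for infinitely many $n$, solutions $u_n$ with
$\|u_n\|_n=1$ whose traces tend to $0$ in $H^{1/2}(\p\Omega)$. The function $v$
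given by Prop.~\ref{limit} then lies in $H^1_0(\Omega)$, so it vanishes because
$E\notin\spec(A_{out})$. Thus a subsequence of $u_n$ tends to $0$ in each
$L^2(D_\delta)$, contradicting Lemma~\ref{garding}.

If $h=0$, then $u=0$ in $D$ by \eqref{stability}. The equation for $u$ therefore
remains true when $\sigma_n,\kappa_n$ are replaced by the constants
$\sigma_{in},\kappa_{in}$ throughout $\Omega$. It follows that
$u\in H^2_{loc}(\Omega)$ and $|\Delta u|\le C(|u|+|\nabla u|)$. By the unique
continuation theorem \cite[Sec.~17.2]{Hor}, a function with these two properties
that vanishes in a nonempty open subset of $\Omega$ vanishes
identically.\footnote{Unique continuation is needed only at interior resonances.
If the form $a_{in}$ has trivial kernel, then $u=0$ in $B(1)$ follows at once
from \eqref{weak}.} This proves uniqueness, and existence follows from the
Fredholm alternative.

Now let $\|h_n\|_{1/2}\le1$, and let $u_n$ solve \eqref{acoustic} with trace
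$h_n$. We must show that $(\Lambda^E_n-\Lambda^E_{out})h_n\to0$ in
$H^{1/2}(\p\Omega)$. Any subsequence has a further one along which
$h_n\weakto h$ and, by \eqref{stability}, the conclusion of Prop.~\ref{limit}
holds. The limit $v$ has trace $h$, so $v=v^h$. Also $v^{h_n}\weakto v^h$ in
$H^1(\Omega)$. In the shell $U=\{5/2<r<L\}$, where $F$ is the identity and
$\sigma_n=\kappa_n=1$, the difference $w_n=u_n-v^{h_n}$ therefore satisfies
\[
(-\nabla^b\cdot\nabla^b+q-E)w_n=0,\qquad w_n|_{\p\Omega}=0,\qquad
\|w_n\|_{L^2(U)}\to0 .
\]
The $H^2$ estimate up to the boundary for this fixed equation
\cite[Sec.~8.4]{GT} states that $\|w_n\|_{H^2(U')}\le C\|w_n\|_{L^2(U)}$, where
$U'=\{8/3<r<L\}$. By the trace theorem,
$(\Lambda^E_n-\Lambda^E_{out})h_n=\p_\nu w_n|_{\p\Omega}\to0$ in
$H^{1/2}(\p\Omega)$. As the first subsequence was arbitrary, the whole sequence
tends to zero.
\end{proof}

\section{Approximate cloaking for the Schr\"odinger equation}
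\label{sec-quantum}

Let $(\sigma_n,\kappa_n)$ be admissible, with $\sigma_n\in C^2(\R^3)$. Following
\cite{GKLU}, define the cloaking potentials by $V_n^E=0$ in $B(1)$ and
\begin{equation}\label{potential}
V_n^E=\frac{\Delta\sqrt{\sigma_n}}{\sqrt{\sigma_n}}
+E\Big(1-\frac{\kappa_n}{\sigma_n}\Big),\qquad r>1 .
\end{equation}
Each $V_n^E$ is real, radial, bounded and supported in $\{1\le r\le5/2\}$. It
depends neither on $b$ nor on the potential to be hidden. For the explicit
parameters \eqref{explicit} the support lies in $\{1\le r\le2\}$. The parameters
in the Remark of Sec.~\ref{sec-parameters} give the potentials of \cite{GKLU}.

From now on $q=0$ in $D$, so that $A_{out}=-\nabla^\beta\cdot\nabla^\beta$. We
can now prove the main result, which contains \cite[Thm.~5.1]{GKLU}.

\begin{theorem}\label{quantum}
Let $Q\in L^\infty(\Omega;\R)$ vanish outside $B(1)$, let
$b\in C^1(\overline\Omega;\R^3)$, and let $E\in\R\setminus\spec(A_{out})$. Then,
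for all large $n$, the problem
\begin{equation}\label{schrodinger}
(-\nabla^b\cdot\nabla^b+V_n^E+Q-E)\psi=0\quad\hbox{in }\Omega,
\qquad\psi|_{\p\Omega}=h,
\end{equation}
has a unique solution $\psi\in H^1(\Omega)$ for every $h\in H^{1/2}(\p\Omega)$.
The DN maps\footnote{The term $i(\nu\cdot b)h$ cancels in the difference of the
two DN maps, so it may equally be omitted from both.}
$\Lambda^E_{V_n^E+Q}\,h=(\p_\nu+i\nu\cdot b)\psi|_{\p\Omega}$ satisfy
\[
\lim_{n\to\infty}\big\|\Lambda^E_{V_n^E+Q}-\Lambda^E_{out}
\big\|_{H^{1/2}(\p\Omega)\to H^{1/2}(\p\Omega)}=0 .
\]
In particular, $\Lambda^E_{V_n^E+Q}\,h\to\Lambda^E_{out}h$ in
$H^{1/2}(\p\Omega)$ for every $h\in H^{3/2}(\p\Omega)$.
\end{theorem}

\begin{proof}
Put $q=E+(\sigma_{in}/\kappa_{in})(Q-E)$ in $B(1)$ and $q=0$ in $D$. Let
$\mu=\sqrt{\sigma_n}$ and $\psi=\mu u$. Then
$\sigma_n\nabla^bu=\mu\nabla^b\psi-\psi\nabla\mu$, and so
\begin{align*}
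\mu^{-1}\big(-\nabla^b\cdot\sigma_n\nabla^bu+\kappa_n(q-E)u\big)
&=-\nabla^b\cdot\nabla^b\psi
+\Big(\frac{\Delta\mu}{\mu}+\frac{\kappa_n}{\sigma_n}(q-E)\Big)\psi\\
&=(-\nabla^b\cdot\nabla^b+V_n^E+Q-E)\psi .
\end{align*}
Since $\mu=1$ near $\p\Omega$, problems \eqref{acoustic} and
\eqref{schrodinger} are equivalent and have the same DN map. Now apply
Thm.~\ref{acoustic-cloaking}.
\end{proof}

Finally we pass to far-field measurements. Let $b=0$ and $E=k^2$ with $k\ge0$.
Write $W_n=V_n^E+Q$, $\psi_\theta(x)=e^{ik\theta\cdot x}$ and
$\Phi(x)=e^{ik|x|}/(4\pi|x|)$. The scattering solution and its amplitude are
defined by
\begin{equation}\label{LS}
\psi+\Phi*(W_n\psi)=\psi_\theta,\qquad
a_{W_n}(E,\omega,\theta)=-\frac1{4\pi}\int\psi_{-\omega}W_n\psi\,dx .
\end{equation}

\begin{corollary}\label{scattering}
Let $E\ge0$, and let $Q$ be real, bounded and zero outside $B(1)$. Then the
integral equation in \eqref{LS} is uniquely solvable for large $n$, and
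$a_{V_n^E+Q}(E,\omega,\theta)\to0$ uniformly in $\omega,\theta\in\Sp$.
\end{corollary}

\begin{proof}
The Dirichlet eigenvalues of $A_{out}=-\Delta$ in $B(L)$ are positive and
proportional to $L^{-2}$, so we can choose $L\ge3$ with
$E\notin\spec(A_{out})$. By Thm.~\ref{quantum},
$T_n=\Lambda^E_{W_n}-\Lambda^E_{out}$ tends to zero in norm on
$H^{1/2}(\p\Omega)$. Let $\psi$ solve \eqref{LS} and put $h=\psi|_{\p\Omega}$.
If $(\Delta+E)\varphi=0$ near $\overline\Omega$, then Green's formula for
$\varphi$ and $\psi-v^h$ gives
\begin{equation}\label{pairing}
\int_\Omega\varphi\,W_n\psi\,dx=\int_{\p\Omega}\varphi\,T_nh\,dS .
\end{equation}
Use this in \eqref{LS} with $\varphi=\Phi(x-\cdot)$, $|x|>L$, and take the trace
on $\p\Omega$. The result is $h+ST_nh=\psi_\theta|_{\p\Omega}$, where the single
layer operator $S$ is bounded on $H^{1/2}(\p\Omega)$. For large $n$ we have
$\|ST_n\|\le1/2$, and hence $\|h\|_{1/2}\le2\|\psi_\theta\|_{1/2}\le C$.

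The same argument with $\psi_\theta$ replaced by $0$ gives $h=0$, and then
$\psi=0$ by the uniqueness in Thm.~\ref{quantum}. So \eqref{LS} is uniquely
solvable, by the Fredholm alternative in $L^2(\Omega)$. Taking
$\varphi=\psi_{-\omega}$ in \eqref{pairing}, we conclude that
$|a_{W_n}|\le C\|T_n\|\to0$.
\end{proof}

\noindent{\bf Remark.} In these results $E$ and $Q$ are fixed as $n\to\infty$.
No uniformity in them is asserted, and indeed \eqref{negative} degenerates when
a negative eigenvalue $\lambda_j$ approaches zero. There is thus no conflict
with the almost trapped states of \cite[Sec.~6]{GKLU}, whose energies vary with
$n$. The same distinction is drawn in \cite{Ng2}.

\end{document}
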